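# A short proof of the sharp volume gap for Kähler manifolds with positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miao and Zhang found the largest volume of a compact Kähler manifold $X\not\cong\mathbb P^n$ with $\operatorname{Ric}\ge n+1$, and determined the equality cases. We give a short proof of their theorem by counting Taylor coefficients of sections. It uses no Okounkov bodies, no volume functions of blow-ups, and no classification of Fano manifolds whose minimal rational curves have degree $n$.

## 1. Introduction

Throughout, $n\ge2$ and $\operatorname{vol}(X,\omega)=\int_X\omega^n$, so that $\operatorname{vol}(\mathbb P^n,\omega_{FS})=(2\pi)^n$. The smooth $n$-dimensional quadric is $Q^n$.

**Theorem 1** (Li–Miao–Zhang [LMZ, Theorem 1.3]). *Let $(X,\omega)$ be a compact Kähler $n$-fold with $\operatorname{Ric}\omega\ge(n+1)\omega$. If $X\not\cong\mathbb P^n$, then*
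$$\operatorname{vol}(X,\omega)\le \frac{2n^n}{(n+1)^n}\operatorname{vol}(\mathbb P^n,\omega_{FS}).$$
*Equality holds if and only if $(X,\omega)$ is biholomorphically isometric to $Q^n$ or $\mathbb P^1\times\mathbb P^{n-1}$, with its standard Kähler–Einstein metric of Einstein constant $n+1$.*

We deduce this from an algebraic statement. The invariant $\delta$ is recalled in Section 2.

**Theorem 2.** *Let $X\not\cong\mathbb P^n$ be a Fano $n$-fold and $L$ an ample real class. Suppose that $-K_X-L$ is nef, and that $L$ is a limit of ample rational classes $D$ with $\delta(D)>1$. Then $L^n\le2n^n$, with equality only if $X\cong Q^n$ or $X\cong\mathbb P^1\times\mathbb P^{n-1}$.*

### Previous work

Fujita [F] proved $(-K_X)^n\le(n+1)^n$ for Kähler–Einstein Fano manifolds. Zhang [Z] extended this to Ricci lower bounds, and Liu's appendix to [Z] gave an inexplicit gap. Li and Miao [LM] found the sharp gap for K-semistable Fano manifolds, which is the case $L=-K_X$ of Theorem 2.

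The only previous proof of Theorem 1 that I know is in [LMZ], and it builds on [LM]. It splits into cases according to the least anticanonical degree $d$ of a free rational curve.

### What is new

I keep that case division, Fujita's idea of counting sections, and Li and Miao's weights along a rational curve. The three hard steps are replaced.

1. **The case $d=n$.** The known proof uses the Casagrande–Druel classification [CD], a separate result for Picard number one [LM, Proposition 2.11], and estimates of $\delta$ on the ample cone of a blow-up of $\mathbb P^n$. Here, unless $X$ fibres over $\mathbb P^1$, a count at one point gives $D^n\le2(D\cdot C)^n$ for *every* ample $D$, where $C$ is a minimal curve. Differentiating this inequality identifies the quadric. The Picard number plays no role.

2. **The case $3\le d\le n-1$.** The known proof derives a piecewise volume estimate on a weighted blow-up. It then bounds this at an implicitly defined point [LM, Proposition 4.8]. Here one explicit integral is compared with a beta integral equal to $2n^n$.

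3. **Rigidity of the product.** For irrational classes, the known proof uses positivity of Okounkov bodies, basepoint freeness for real divisors, and a recent optimal bend-and-break theorem. It treats singular curves separately. Here one observation gives both smoothness and the required nefness: in the equality case, leading terms cannot have a common zero of high order. A classical extremal contraction finishes the argument.

No result of [LM] or [LMZ] is used. For Picard number one, Section 5 may overlap with the appendix of [LM], and I claim no priority in that case. The twisted and toric variants in [LMZ] are not treated.

## 2. Tools

### Quoted results

Besides textbook facts on Fano manifolds, we use the following.

**(A) Curvature and $\delta$** ([BBJ, Theorem C], with [FO, BJ]). Let $D$ be an ample $\mathbb Q$-line bundle. Let $\delta_m(D)$ be the infimum of the log canonical thresholds of $\frac1{mN}\sum_i\operatorname{div}s_i$, over all bases $s_1,\dots,s_N$ of $H^0(mD)$. The limit $\delta(D)=\lim\delta_m(D)$ over sufficiently divisible $m$ exists, and
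$$\delta(D)\ge\beta(D):=\sup\{t:\ \operatorname{Ric}\omega\ge t\omega\text{ for some Kähler }\omega\in2\pi c_1(D)\}.$$

**(B) Rational curves** ([K, II.3.11, IV.2.9–2.10], [CMS]). A nonconstant map $f:\mathbb P^1\to X$ is *free* if $f^*T_X$ is globally generated. On a Fano $n$-fold free curves exist, and every rational curve through a very general point is free. Let $d$ be the least anticanonical degree of a free curve. Then $2\le d\le n+1$, and some free curve of degree $d$ is *standard*:
$$f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{d-2}\oplus\mathcal O^{n+1-d}.$$
If $d=n+1$, then $X\cong\mathbb P^n$.

A standard $f$ is an immersion, because $df$ maps $T_{\mathbb P^1}$ isomorphically onto $\mathcal O(2)$. It is therefore also birational onto its image.

**(C) Ando's theorem** ([A], [W, Theorem 1.2]). An extremal ray contraction of a Fano manifold with fibres of dimension at most one has smooth target. It is either a conic bundle or the blow-up of a smooth subvariety of codimension two.

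**(D) Kobayashi–Ochiai** [KO]. A Fano $n$-fold with $-K_X\equiv nZ$ for an integral divisor $Z$ is $Q^n$.

**(E) Bando–Mabuchi** [BM]. A Kähler metric with $\operatorname{Ric}\omega=\omega$ on a Fano manifold is unique up to automorphisms.

### Theorem 2 implies Theorem 1

On a Fano manifold, $H^{1,1}(X,\mathbb R)=N^1(X)_{\mathbb R}$. Let $L$ be an ample real class with $\beta(L)\ge1$. Then $-K_X-L$ is nef. For $0<t<1$, the class $2\pi tL$ contains a Kähler form $\omega_t$ with $\operatorname{Ric}\omega_t>\omega_t$. This strict inequality survives small perturbations. By (A), every rational class near $tL$ has $\delta>1$, so Theorem 2 applies to $L$. By scaling, this also recovers [LMZ, Theorem 1.4] on $\beta(L)^nL^n$.

In Theorem 1, $X$ is Fano. Put $\omega'=(n+1)\omega$ and $L=[\omega']/2\pi$. Theorem 2 gives the inequality, and in the equality case $X$ is $Q^n$ or $\mathbb P^1\times\mathbb P^{n-1}$. Both have $(-K_X)^n=2n^n$, so $\int(\operatorname{Ric}\omega')^n=\int\omega'^n$. Since $\operatorname{Ric}\omega'\ge\omega'$, this forces $\operatorname{Ric}\omega'=\omega'$, and (E) applies. Conversely, the two standard metrics attain the bound. ∎

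From now on, $X$ and $L$ are as in Theorem 2.

### The counting inequality

Take rational classes $D\to L$ with $\delta(D)>1$. For each one, take $m$ sufficiently large and divisible, and put $M=mD$. This gives a sequence of line bundles $M$, indexed by integers $m\to\infty$, such that
$$M/m\to L,\qquad n!\,h^0(M)/m^n\to L^n,$$
and $|s_1\cdots s_N|^{-2/(mN)}$ is locally integrable for every basis $s_1,\dots,s_N$ of $H^0(M)$. We fix this sequence.

Choose local holomorphic coordinates $z_1,\dots,z_n$ centred at a point, and give them weights $w_i\ge0$. Put $A=\sum w_i$. Let $v(s)$ be the least weight of a monomial in the Taylor series of $s\in H^0(M)$, and put
$$g_\lambda=\dim\bigl(\{v\ge\lambda\}/\{v>\lambda\}\bigr).$$
We write $x_+=\max(x,0)$.

**Lemma 3.** *For every $T>A$,*
$$(T-A)L^n\le\liminf_{m\to\infty}\frac{n!}{m^n}\sum_\lambda\Bigl(T-\frac\lambda m\Bigr)_+g_\lambda.\tag{1}$$

*Proof.* Take a basis $s_1,\dots,s_N$ adapted to the filtration by $v$, and fix a small $\rho>0$. The polydisc $|z_i|<\rho\varepsilon^{w_i}$ has volume a constant times $\varepsilon^{2A}$. On it, $|s_j|=O(\varepsilon^{v(s_j)})$. As $\varepsilon\to0$, integrability forces $\sum_j v(s_j)\le AmN$. Hence
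$$(T-A)N\le\sum_j\bigl(T-v(s_j)/m\bigr)\le\sum_\lambda(T-\lambda/m)_+\,g_\lambda .$$
Multiply by $n!/m^n$ and pass to the limit. ∎

### Multiplicity along a curve

The next lemma is a standard differentiation argument, of the kind used by Nadel [N].

**Lemma 4.** *Let $\gamma:\Gamma\to W$ be a nonconstant map from a smooth projective curve to a projective manifold. Let $B$ be a line bundle on $\Gamma$ such that $\gamma^*T_W\otimes B$ is globally generated. Let $s\neq0$ be a section of a line bundle $G$ on $W$, with multiplicity $\mu$ at a general point of $\gamma(\Gamma)$. Then for every $x\in\gamma(\Gamma)$,*
$$0\le\operatorname{mult}_xs-\mu\le\deg\gamma^*G+\mu\deg B .$$

*Proof.* The derivatives of $s$ of order less than $\mu$ vanish along the curve. So those of order $\mu$ form a nonzero section of $\gamma^*(S^\mu\Omega_W\otimes G)$. At a point over $x$, it vanishes to order at least $\operatorname{mult}_xs-\mu$. Evaluating it on a general section of $\gamma^*T_W\otimes B$ gives a nonzero section of $\gamma^*G\otimes B^\mu$ that vanishes there to at least the same order. ∎

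For a free rational curve we may take $B$ trivial.

By (B), we have $2\le d\le n$. Sections 3, 4 and 5 treat $d=2$, then $3\le d\le n-1$, then $d=n\ge3$.

## 3. Projective spaces with trivial normal bundle

The case $b=1$ of the following proposition settles $d=2$. The case $b=n-1$ is used in Section 5.

**Proposition 5.** *Let $b\in\{1,n-1\}$. Suppose $f:\mathbb P^b\to X$ is an immersion with trivial normal bundle, birational onto its image $Z$. Then $L^n\le2n^n$, with equality only if $X\cong\mathbb P^1\times\mathbb P^{n-1}$.*

*Proof.* Put $r=n-b$ and write $f^*M=\mathcal O(p)$. By adjunction $f^*(-K_X)=\mathcal O(b+1)$, so $0<\lim p/m\le b+1$.

Use weight $0$ along a branch of $Z$ and weight $1$ in the normal directions. Then $A=r$, and $v$ is the multiplicity along $Z$. The leading term of a section with $v=j$ lies in
$$H^0\bigl(\mathbb P^b,\mathcal O(p)\otimes S^j(\mathcal O^r)\bigr)=H^0\bigl(E,\mathcal O(p,j)\bigr),\qquad E=\mathbb P^b\times\mathbb P^{r-1}.$$
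Thus $g_j\le\binom{p+b}{b}\binom{j+r-1}{r-1}$. Taking $T=r+1$ in (1) gives
$$L^n\le n!\,\frac{(b+1)^b}{b!}\int_0^{r+1}(r+1-t)\frac{t^{r-1}}{(r-1)!}\,dt=\binom nb(b+1)^b(r+1)^r=2n^n .$$

Now assume equality. Then:

> $(*)$ There is no pair $y\in E$, $c>0$ such that, for all large $m$, every leading term of order $j\ge(r+1-c)m$ vanishes at $y$ to order at least $cm$.

Indeed, suppose there were. After shrinking $c$, we have $cm\le\min(p,j)$ for these $j$. Then $\mathcal O(p,j)$ generates all jets of order less than $cm$ at $y$. So the bound for each such $g_j$ improves by at least $(cm)^{n-1}/(n-1)!$. Inserting this in (1) gives $L^n<2n^n$, a contradiction.

*Step 1: $f$ is an embedding.* Otherwise $Z$ has two distinct smooth branches $Z_1,Z_2$ at some point. Blow up $Z_1$ locally. The exceptional divisor is an open subset of $E$, and the strict transform of $Z_2$ meets it at some point $y$.

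Pull back a section with $v=j$, and divide it by the $j$-th power of the equation of the exceptional divisor. The quotient still has multiplicity at least $j$ along the strict transform of $Z_2$, hence at $y$. Its restriction to $E$ is the leading term. This contradicts $(*)$.

Let $\pi:\hat X\to X$ be the blow-up of $Z$, which is the identity if $r=1$. Its exceptional divisor is $E$, and $\mathcal O_E(E)=\mathcal O(0,-1)$.

*Step 2: $H=\pi^*L-(r+1)E$ is nef.* Suppose $H\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $E\cdot\Gamma>0$, so there is a point $y\in\Gamma\cap E$. For some $c>0$,
$$(\pi^*M-jE)\cdot\Gamma\le-cm\qquad\text{for all large $m$ and all }j\ge(r+1-c)m .$$
Apply Lemma 4 to the normalization of $\Gamma$, with a fixed $B$ of large positive degree. Every nonzero section of $\pi^*M-jE$ has multiplicity at least $cm/\deg B$ along $\Gamma$, hence at $y$. This again contradicts $(*)$.

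*Step 3: $X$ is a product.* We choose an extremal ray as in [BCW] and finish as in [LZ]. We have
$$-K_{\hat X}=H+2E+\pi^*(-K_X-L).\tag{2}$$
The class $\pi^*L-tE$ is ample for small $t>0$ and nef for $t=r+1$. So $H+2E=\pi^*L-(r-1)E$ is ample; for $r=1$ it is just $L$. Hence $\hat X$ is Fano.

Choose an extremal ray on which $E$ is positive, and let $\varphi:\hat X\to Y$ be its contraction. Since $-E|_E$ is nef, no curve in $E$ is contracted. A fibre of dimension at least two would meet $E$ in positive dimension. So all fibres have dimension at most one.

By (2), every contracted curve satisfies
$$-K_{\hat X}\cdot\Gamma\ge2E\cdot\Gamma\ge2.$$
A codimension two blow-up, or a singular conic, would give a contracted curve of anticanonical degree one. So by (C), $\varphi$ is a $\mathbb P^1$-bundle, and $E$ has degree one on its fibres. Thus $E$ is a section.

Identify $Y$ with $E$. Then $\hat X=\mathbb P(\varphi_*\mathcal O(E))$, and the sequence
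$$0\to\mathcal O\to\varphi_*\mathcal O(E)\to\mathcal O(0,-1)\to0$$
splits because $H^1(E,\mathcal O(0,1))=0$. Hence $\hat X\cong\mathbb P^b\times\operatorname{Bl}_{\mathrm{pt}}\mathbb P^r$, with $E$ as the exceptional divisor. The blow-down to $\mathbb P^b\times\mathbb P^r$ has the same fibres as $\pi$, so $X\cong\mathbb P^b\times\mathbb P^r$. ∎

## 4. The case $3\le d\le n-1$

We show that $L^n<2n^n$. Let $f$ be a standard curve of degree $d$, with image $C$. Put
$$k=d-2\ge1,\qquad q=n-k\ge3.$$
Then $L\cdot C\le k+2$. Fix a splitting $\mathcal O(-1)^k\oplus\mathcal O^{q-1}$ of the conormal bundle of $f$ into line bundles.

Near $f(t)$, choose coordinates $(z,\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_{q-1})$ in which the branch through $t$ is the $z$-axis, and the $d\xi_i,d\eta_j$ generate the summands along it. Give $z,\xi_i,\eta_j$ the weights $0,1,\ell$, where $1<\ell<2$.

A change of such coordinates multiplies each $\xi_i$ and $\eta_j$ by a unit depending on $z$, up to terms of order at least two in $(\xi,\eta)$. These error terms have weight at least $2>\ell$, so they do not affect leading terms. Hence $v(s)$ is independent of the chart. It is locally constant in $t$, and therefore constant. Moreover, the coefficients of a monomial $\xi^I\eta^J$ of weight $v(s)$ patch to a section of $f^*M\otimes\mathcal O(-|I|)$. Thus
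$$g_\lambda\le\sum_{|I|+\ell|J|=\lambda}(M\cdot C-|I|+1)_+ .$$

Apply (1) with $A=k+\ell(q-1)$ and $T=k+2q$. The resulting bound is a Riemann sum. Letting $m\to\infty$ and then $\ell\to2$, we get
$$2L^n\le n!\iint_{a,a'\ge0}(k+2-a)_+\,(k+2q-a-2a')_+\,\frac{a^{k-1}}{(k-1)!}\,\frac{a'^{\,q-2}}{(q-2)!}\,da\,da' .$$
We shall repeatedly use the beta integral
$$\int_0^c a^{i-1}(c-a)^j\,da=\frac{(i-1)!\,j!}{(i+j)!}\,c^{i+j}.\tag{3}$$
Integrating in $a'$ and writing $y=(k-a)/2$ gives
$$L^n\le\frac{2\,n!}{(k-1)!\,q!}\int_0^{k+2}a^{k-1}(1+y)(q+y)^q\,da .$$
On the other hand, $q+2y=n-a$, so (3) gives
$$2n^n=\frac{2\,n!}{(k-1)!\,q!}\int_0^{n}a^{k-1}(q+2y)^q\,da .$$
Since $k+2<n$, the next lemma finishes this case.

**Lemma 6.** *Let $k\ge1$ and $q\ge3$ be integers. Put $y=(k-a)/2$ and $\Psi=(q+2y)^q-(1+y)(q+y)^q$. Then $\int_0^{k+2}a^{k-1}\Psi\,da>0$.*

*Proof.* First let $q=3$. With $d=k+2$ and $u=d-a$, we have $\Psi=1-u+u^3/4-u^4/16$. By (3), the integral is $(k-1)!\,d^d/d!$ times
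$$\frac{d-1}{d}-1+\frac{3d}{2(d+1)}-\frac{3d^2}{2(d+1)(d+2)}=\frac{(d-2)(2d+1)}{d(d+1)(d+2)}>0 .$$

Now let $q\ge4$. The function $q\log\frac{q+2y}{q+y}-\log(1+y)$ vanishes at $0$. Its derivative is
$$\frac{y\,(q^2-3q-2y)}{(q+2y)(q+y)(1+y)},$$
which is nonpositive on $(-1,0]$. So $\Psi\ge0$ for $k\le a\le k+2$.

On $0\le a\le k$, expand $\Psi$ in powers of $y$ and use (3):
$$\int_0^ka^{k-1}\Psi\,da=(k-1)!\,q^q\sum_{j=0}^q b_j\Bigl[(1-2^{-j})\,c_j-\frac{j+1}{2^{j+1}}\,c_{j+1}\Bigr],$$
where
$$b_j=\frac{q!}{(q-j)!\,q^j},\qquad c_j=\frac{k^{k+j}}{(k+j)!}.$$
The $c_j$ decrease, so the brackets with $j\ge2$ are positive. The terms $j=0,1$ add up to $-c_2/2$. Since $b_2\ge\frac34$ and $b_3\ge\frac38$, the sum is at least
$$-\frac{c_2}2+\frac34\Bigl(\frac34c_2-\frac38c_3\Bigr)+\frac38\Bigl(\frac78c_3-\frac14c_4\Bigr)=\frac{4c_2+3c_3-6c_4}{64}>0 .\qquad∎$$

## 5. The case $d=n\ge3$

Suppose first that $X$ has a nonconstant morphism to $\mathbb P^1$. A component $F$ of a smooth fibre has trivial normal bundle, so it is Fano. A free curve on $F$ is free on $X$, with the same anticanonical degree. That degree is therefore at least $n=\dim F+1$. By (B), $F\cong\mathbb P^{n-1}$, and Proposition 5 applies.

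So assume that there is no such morphism. Let $C$ be the numerical class of a standard curve $f$ of degree $n$. Then $L\cdot C\le n$.

**Lemma 7.** *There are a point $x$ and a prime divisor $Z$ with $Z\cdot C\ge1$, such that $Z$ is a union of free rational curves of class $C$ through $x$.*

*Proof.* A standard deformation of $f$ passes through any very general point $x$. Since $f^*T_X$ has $n-1$ positive summands, its deformations fixing $x$ sweep out a dense subset of a prime divisor $Z_x$ [K, II.3.10].

Each point of $Z_x$ lies, together with $x$, on a limit of these curves. Such a limit is an effective cycle of class $C$ with rational components. A component through $x$ is free, so it has anticanonical degree at least $n$. As $-K_X$ is ample, that component is the whole cycle. Thus $Z_x$ is a union of free rational curves of class $C$ through $x$.

Curves of class $C$ cover a dense subset of $X$, so $Z_x\cdot C\ge0$. Suppose $Z_x\cdot C=0$ for all very general $x$. Then an irreducible curve of class $C$ either lies in $Z_x$ or misses it. Hence $Z_y\cap Z_x=\emptyset$ for every very general $y\notin Z_x$.

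Countably many divisors cannot contain all very general points, so we obtain uncountably many pairwise disjoint divisors. Since $\operatorname{Pic}X$ is countable, two of them are linearly equivalent. They define a nonconstant morphism to $\mathbb P^1$, a contradiction. ∎

Fix such $x$ and $Z$. Let $\nu(t)=\binom{t+n-1}{n-1}$ be the dimension of the space of forms of degree $t$ in $n$ variables, with $\nu(t)=0$ for $t<0$. Let $G$ be any ample line bundle, and put $p=G\cdot C$.

### If $Z$ is smooth at $x$

A section of $(G-jZ)|_Z$ that vanishes at $x$ to order greater than $(G-jZ)\cdot C$ vanishes on all the curves of Lemma 7. It is therefore zero. Since $(G-jZ)\cdot C\le p-j$, counting jets on $Z$ at $x$ gives
$$h^0(G)\le\sum_{j\ge0}h^0\bigl(Z,(G-jZ)|_Z\bigr)\le\sum_{j\ge0}\nu(p-j)=\binom{p+n}n .$$
Passing to multiples gives $G^n\le(G\cdot C)^n$. By homogeneity and continuity, $L^n\le n^n$.

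### If $Z$ is singular at $x$

Let $\theta$ be the leading form of a local equation of $Z$ at $x$, so that $\deg\theta\ge2$. Suppose a section $s$ of $G$ has multiplicity $t>p$ at $x$. Lemma 4, applied to the curves of Lemma 7, gives
$$\operatorname{div}s\ge(t-p)Z.\tag{4}$$
So the leading form of $s$ is $\theta^{t-p}$ times a form of degree $t-(t-p)\deg\theta\le2p-t$. Filtering by multiplicity at $x$, we get
$$h^0(G)\le\sum_{t\le p}\nu(t)+\sum_{t>p}\nu(2p-t)\le2\binom{p+n}{n}.\tag{5}$$
As before, it follows that
$$D^n\le2(D\cdot C)^n\qquad\text{for every ample real class }D .$$
In particular, $L^n\le2n^n$.

Suppose $L^n=2n^n$. Then $L\cdot C=n$, and the function $2(D\cdot C)^n-D^n$ attains its minimum on the open ample cone at $L$. Its derivative there vanishes:
$$L^{n-1}\cdot P=2n^{n-1}\,(P\cdot C)\qquad\text{for all }P\in N^1(X)_{\mathbb R}.$$
A nonzero pseudoeffective class $P$ has $L^{n-1}\cdot P>0$, since this number is the mass of a nonzero positive current. Therefore:

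> $(**)$ A pseudoeffective class $P$ with $P\cdot C\le0$ is zero.

Taking $P=-K_X-L$ gives $L\equiv-K_X$.

Fix $0<\varepsilon<n$. Some bundle $-mK_X$ has a nonzero section of multiplicity at least $(2n-\varepsilon)m$ at $x$. Otherwise, for $G=-mK_X$, we could omit the terms with $2p-t\le\varepsilon m$ from (5), which would give $(-K_X)^n\le2n^n-\varepsilon^n$.

By (4), the class $-K_X-(n-\varepsilon)Z$ is effective. Letting $\varepsilon\to0$, we see that $-K_X-nZ$ is pseudoeffective. Its degree on $C$ is $n-n\,Z\cdot C\le0$, so $(**)$ gives $-K_X\equiv nZ$. By (D), $X\cong Q^n$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎
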